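\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\paragraph#1{\medskip\noindent\textbf{#1}}

\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\XX{\mathcal{X}}
\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\MM{\mathcal{M}}
\def\b{\beta}
\def\s{\sigma}
\def\t{\tau}
\def\g{\gamma}
\def\l{\lambda}
\def\e{\epsilon}
\def\dd{\,\mathrm{d}}
\def\1{\mathbf{1}}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[The phase diagram of the CREM: Arbitrary speed functions]
{The phase diagram of the complex continuous random energy model:
Arbitrary speed functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

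\begin{abstract}
We compute the limiting log-partition function of the continuous random energy
model on a Galton--Watson tree for every complex temperature, every speed
function and every correlation between the real and imaginary parts of the
energy. It is an average of the corresponding function of the random energy
model along the concave hull of the speed function. This proves the seven-phase
diagram conjectured by Kabluchko and Klimovsky. The error is at most of order
$\sqrt t$, uniformly in the speed function, and this order is optimal. We also
obtain the limiting distribution of the zeros, the limit laws in the three
non-glassy phases and, for smooth strictly concave speed functions, a correction
of order $t^{1/3}$ in the four glassy phases.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The CREM on a Galton--Watson tree}
The continuous random energy model (CREM) of Bovier and Kurkova \cite{BK} is a
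version of Derrida's generalized random energy model (GREM) with a continuum of
levels. We use the setting of Fels, Hartung and Klimovsky \cite{FHK}. Particles
branch at rate one according to an offspring law $(p_k)_{k\ge1}$ with mean $2$
and finite variance. Let $n(t)$ be the number of particles at time $t$, so that
$\E n(t)=e^t$. For $k,l\le n(t)$, let $d(k,l)$ be the time at which the
ancestral lines of $k$ and $l$ separate, with $d(k,k)=t$.

A \emph{speed function} is any non-decreasing $A\colon[0,1]\to[0,1]$ with
$A(0)=0$ and $A(1)=1$. Given the tree, the CREM is the centered Gaussian vector
$(x_k(t))_{k\le n(t)}$ with covariances $tA(d(k,l)/t)$. We write $\hat A$ for
the least concave majorant of $A$ on $(0,1]$.

\subsection{Complex-valued energies}
Fix $\rho\in[-1,1]$ and put $y_k=\rho x_k+\sqrt{1-\rho^2}\,\tilde x_k$, where
$\tilde x$ is a copy of $x$ on the same tree, independent of $x$ given the tree.
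The partition function at inverse temperature $\b=\s+i\t\in\C$ is
\begin{equation}
\XX_{\b,\rho}(t):=\sum_{k=1}^{n(t)}e^{\s x_k(t)+i\t y_k(t)}.
\end{equation}
For $\rho=1$ it is an entire function of $\b$.

\paragraph{Motivation and related literature.}
In the Lee--Yang approach, phase transitions are read off from the complex zeros
of the partition function. Derrida \cite{D} found three phases for the random
energy model (REM), and this was proved in \cite{KK1}. The same three phases
occur for directed polymers on trees \cite{DES,MM} and for branching Brownian
motion (BBM), the case $A(s)=s$ \cite{MRV,HK1,HK2}. The closest result to ours
is \cite[Theorem~1.2]{FHK}. It gives the REM diagram for the CREM with binary
branching when $A(s)<s$ on $(0,1)$ and $A$ is regular at both endpoints.

The picture is richer when $A$ exceeds the diagonal. Following work in physics
\cite{Sa,Ta}, Kabluchko and Klimovsky \cite{KK2} solved the GREM with finitely
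many levels and strictly ordered critical temperatures. By a formal continuum
limit, they conjectured a formula with seven phases for strictly concave $A$
\cite[Section~2.10]{KK2}. They pointed out the obstacle: the Gaussian comparison
inequalities used in \cite{BK} for real $\b$ do not apply to complex $\b$. The
conjecture is left open in \cite{FHK}. We prove it here, and we need neither
concavity nor regularity of $A$.

\subsection{Main results}
Put
\begin{equation}
z_G:=|\s|+\min(|\s|,|\t|),\qquad
z_E:=\begin{cases}|\s|+|\t|,&|\t|\le|\s|,\\ \sqrt2\,|\b|,&|\t|\ge|\s|.\end{cases}
\end{equation}
Then $z_G\le z_E$. The phases of the REM are $B_1=\{z_E<\sqrt2\}$,
$B_2=\{z_G>\sqrt2\}$ and $B_3=\{z_G<\sqrt2<z_E\}$, and its limiting
log-partition function is
\begin{equation}
p(\b):=\begin{cases}
1+\frac12(\s^2-\t^2),&\b\in\overline{B_1},\\
\sqrt2\,|\s|,&\b\in\overline{B_2},\\
\frac12+\s^2,&\b\in\overline{B_3}.
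\end{cases}
\end{equation}
For a speed function $A$, define
\begin{equation}\label{pA}
p_A(\b):=\int_0^1p\Big(\sqrt{\hat A'(s)}\,\b\Big)\dd s.
\end{equation}

\begin{theorem}[Phase diagram]\label{main}
For every $\b\in\C$ there are $c,C>0$, depending only on $\b$ and the offspring
law, such that for every speed function $A$, every $\rho\in[-1,1]$, and all
$t\ge1$ and $h\ge0$,
\begin{equation}\label{tail}
\P\Big(\big|\log|\XX_{\b,\rho}(t)|-t\,p_A(\b)\big|>h\Big)
\le C\exp\Big(-\frac{c\,h^2}{t+h}\Big).
\end{equation}
In particular, $\frac1t\log|\XX_{\b,\rho}(t)|\to p_A(\b)$ in $L^r$ for every
$r<\infty$. The convergence holds almost surely along integer $t$, under any
coupling.
\end{theorem}

\begin{remark}
(1) If $A(s)\le s$, then $p_A=p$. Thus Theorem~\ref{main} contains
\cite[Theorem~1.2]{FHK}, and it confirms the $L^1$ convergence expected there.

(2) For $\s\neq0$, the scale $\sqrt t$ in \eqref{tail} cannot be reduced. If
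$A=1$ on $(0,1]$, then $\log|\XX_{\b,\rho}(t)|=\log n(t)+\s\sqrt t\,\xi$ with an
independent standard Gaussian $\xi$.
\end{remark}

To describe the phases, let
\[
s_G:=\Leb\{s: z_G^2\hat A'(s)>2\}\ \le\ s_E:=\Leb\{s:z_E^2\hat A'(s)>2\}.
\]
In \eqref{pA}, the levels in $(0,s_G)$ are glassy (G), those in $(s_G,s_E)$ are
dominated by fluctuations (F), and those in $(s_E,1)$ by the expectation (E). A
phase is named after the non-empty intervals. Let $A$ be strictly concave and
$C^1$ on $[0,1]$ with $A'(1)>0$. The pair $(z_G,z_E)$ takes every value with
$0\le z_G\le z_E$, and $z_G=z_E$ exactly when $|\t|\le|\s|$. Hence each of
\[
\mathrm{E},\quad\mathrm{FE},\quad\mathrm{F},\quad\mathrm{GE},\quad
\mathrm{GFE},\quad\mathrm{GF},\quad\mathrm{G}
\]
occupies a region with non-empty interior. These are the seven phases of
\cite{KK2}.

\begin{theorem}[Zeros]\label{zeros}
Let $A$ be any speed function, and let $\mathcal Z_t$ count the zeros of
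$\b\mapsto\XX_{\b,1}(t)$ with multiplicity. Then
$\frac1t\mathcal Z_t\to\frac1{2\pi}\Delta p_A$ vaguely on $\C$, in probability
and almost surely along integer $t$. Here $\Delta$ is the distributional
Laplacian.
\end{theorem}

\paragraph{Phase E.}
For $\b\in B_1$, let $\MM_{\s,\t}$ be the limit of the martingale
$\XX_{\b,\rho}(t)/\E\XX_{\b,\rho}(t)$ of standard BBM, see \cite{Bi,HK2}. In the
next two theorems we assume that
\begin{equation}\label{reg}
a_0:=\sup_{0<s\le1}A(s)/s<\infty\qquad\text{and}\qquad
\s_b^2:=\lim_{s\downarrow0}A(s)/s\ \text{ exists.}
\end{equation}

\begin{theorem}\label{thmE}
Assume \eqref{reg} and $\sqrt{a_0}\,\b\in B_1$. Then, for every $\rho$,
$\XX_{\b,\rho}(t)/\E\XX_{\b,\rho}(t)$ converges in law to $\MM_{\s_b\s,\s_b\t}$.
\end{theorem}

\paragraph{Phases FE and F.}
Let $\mathcal N$ be an isotropic complex Gaussian variable with
$\E|\mathcal N|^2=1$, independent of everything else.

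\begin{theorem}[CLT with random variance]\label{thmF}
Assume \eqref{reg} and $\sqrt{a_0}\,\b\in B_3$. Then, for every $\rho$,
\[
\frac{\XX_{\b,\rho}(t)}{(\E|\XX_{\b,\rho}(t)|^2)^{1/2}}
\ \Longrightarrow\ \sqrt{\MM_{2\s_b\s,0}}\;\mathcal N .
\]
\end{theorem}

These two theorems extend the limit laws of \cite[Theorems~1.3 and~1.6]{FHK},
where $a_0=1$. For real $\b$ on the binary tree, a version of Theorem~\ref{thmE}
is in \cite{Wu}.

\paragraph{Phases GE, GFE, GF and G.}
Let $-\alpha_1=-2.338\ldots$ be the largest zero of the Airy function.

\begin{theorem}\label{thmG}
Let $A(s)=\int_0^s\vartheta^2$, where $\vartheta\in C^2([0,1])$, $\vartheta>0$
and $\vartheta'<0$ on $[0,1]$. Let $s_G>0$ and $\rho\in[-1,1]$. There is a
constant $C$ such that, with probability tending to one,
\[
\Big|\log|\XX_{\b,\rho}(t)|-t\,p_A(\b)
+\frac{\alpha_1|\s|}{\sqrt2}\,t^{1/3}\int_0^{s_G}\vartheta^{1/3}|\vartheta'|^{2/3}\Big|
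\le C\log t.
\]
\end{theorem}

The Airy term comes from the asymptotics of the maximum due to Maillard and
Zeitouni \cite{MZ}. We do not identify the limit law of $\XX_{\b,\rho}(t)$ in
the four glassy phases.

\paragraph{Outline of the article.}
Section~\ref{S2} introduces a clock in which all speed functions are Lipschitz.
In Section~\ref{S3} we prove the upper bound, using fractional moments (as in
\cite{Bi,DES}) whose order increases along the tree. In Section~\ref{S4} we
bound $|\XX|$ from below by the square root of a \emph{real} partition function
at inverse temperature $2\s$, to which Gaussian comparison does apply.
Section~\ref{S5} treats the phases E, FE and F, and Section~\ref{S6} the glassy
phases. Theorems~\ref{main} and~\ref{zeros} are proved in Section~\ref{S7}.

\section{A change of clock}\label{S2}

Fill in the jumps of the graph of $s\mapsto tA(s/t)$ by vertical segments, and
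parametrize the resulting path by the sum of its coordinates. This gives
continuous non-decreasing functions $T,V\ge0$ on $[0,L]$, $L=2t$, with
$T(\ell)+V(\ell)=\ell$. We call any such pair with $T(L),V(L)\le t$ a
\emph{curve}, whatever the value of $L$.

Given a curve, let particles branch with intensity $\mathrm dT$, and let each
carry two Brownian motions $x,y$ with correlation $\rho$, run with the clock
$V$. Almost surely no branching occurs at a jump time of $tA(\cdot/t)$. So for
the curve of $A$ we recover the CREM at $\ell=L$.

Let $(\FF_\ell)$ be the natural filtration. For the particles $u$ alive at
$\ell$, put
\[
w_u(\ell):=e^{\s x_u(\ell)+i\t y_u(\ell)},\qquad
R_r(\ell):=\Big(\sum_u|w_u(\ell)|^r\Big)^{1/r}\quad(r>0).
\]
Note that $R_r$ is non-increasing in $r$. For an interval $I\subset[0,L]$, let
$T_I$ and $V_I$ be the increments of $T$ and $V$ over $I$. Start one particle at
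the origin at the left end of $I$. Let $\XX_I$ be the partition function of its
descendants at the right end, and let $Z_I(\g)$ be the same sum with the real
weights $e^{\g x_u}$. Then
\[
\EE_I:=\log|\E\XX_I|=T_I+\tfrac12(\s^2-\t^2)V_I .
\]
We omit the index when $I=[0,L]$. The restriction of a curve to $I$ is again a
curve, so every statement about curves also applies to subintervals. Up to the
end of Section~\ref{S4}, $t\ge1$ and the constants $c,C>0$ depend only on $\b$
and the offspring law.

We use two elementary bounds. With $\theta:=\sum_kp_k(1-1/k)\in(0,1)$,
\begin{equation}\label{elem}
\E\frac1{n(r)}\le e^{-\theta r},\qquad
\P\Big(\max_u|x_u(\ell)|>2\sqrt{rV(\ell)}\Big)\le2e^{-r}
\quad\text{if }T(\ell)\le r.
\end{equation}
The first holds because the generator of $n(\cdot)$ maps $1/n$ to
$-\sum_kp_k\frac{k-1}{n+k-1}\le-\theta/n$. The second is a union bound.

By symmetry we take $\s,\t\ge0$. We also take $\b\ne0$, since $n(t)$ is the
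partition function at $\b=1$ of the curve with $V\equiv0$. Let $q:=z_G/\s$, with
$q:=2$ if $\s=0$. Then $q\in[1,2]$, $q>1$ if and only if $\t>0$, and $z_G=z_E$
if $q<2$. One checks directly that
\begin{equation}\label{ident}
(1-1/q)\,z_E^2=(q-1)\s^2+\t^2 .
\end{equation}
For $z\ge0$, put
\[
D_z(\ell):=\tfrac12z^2V(\ell)-T(\ell),\qquad
H_I(z):=\max_{\ell\in I}D_z(\ell)-D_z(\min I).
\]
For $z\le z'$ and $\ell\le\ell'$ we have
\begin{equation}\label{mono}
D_z(\ell')-D_z(\ell)\le(z/z')^2\big(D_{z'}(\ell')-D_{z'}(\ell)\big).
\end{equation}
Hence $H_I(z)/z^2$ is non-decreasing. It takes values in $[0,V_I/2]$. Define
\begin{equation}\label{Phi}
\Phi_I=\Phi_I(\b):=\EE_I+\Big(1-\frac1q\Big)H_I(z_E)
-\s\int_0^{z_G}\frac{H_I(z)}{z^2}\dd z .
\end{equation}
For real $\g\ge0$ this reads
$\Phi_I(\g)=T_I+\frac12\g^2V_I-\g\int_0^\g H_I(z)z^{-2}\dd z$.

\begin{lemma}\label{hull}
Let $\hat V$ be the least concave function on $[0,T(L)]$ with
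$\hat V\circ T\ge V$. Then
$\Phi=\int_0^{T(L)}p\big(\hat V'(s)^{1/2}\b\big)\dd s$. In particular,
$\Phi=t\,p_A(\b)$ for the curve of $A$.
\end{lemma}

\begin{proof}
We have $V(L)=\hat V(0)+\int\hat V'$ and
$H(z)=\frac12z^2\hat V(0)+\int(\frac12z^2\hat V'-1)_+$. Insert this into
\eqref{Phi}. The coefficient of $\hat V(0)$ vanishes by \eqref{ident}. What
remains is the integral over $s$, with $a=\hat V'(s)$, of
\[
1+\frac a2(\s^2-\t^2)+\Big(1-\frac1q\Big)\Big(\frac{az_E^2}2-1\Big)_+
-\s\int_0^{z_G}\Big(\frac a2-\frac1{z^2}\Big)_+\dd z .
\]
If $az_E^2\le2$, only the first two terms are present. Otherwise the first three
add up to $1/q+qa\s^2/2$. If $az_G^2\le2<az_E^2$, then $q=2$ and the total is
$\frac12+a\s^2$. If $az_G^2>2$, evaluating the integral gives the total
$\s\sqrt{2a}$. In each case we obtain $p(\sqrt a\,\b)$.
\end{proof}

\begin{lemma}\label{cut}
Let $J=[0,a]$ and $I=[a,L]$.
\begin{itemize}
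\item[(i)] $\Phi-\Phi_I\le T_J+\s\sqrt{2tT_J}$. If $H(z_E)=0$, then
$\Phi-\Phi_I\le2T_J$.
\item[(ii)] If $a$ maximizes $D_{z_E}$, then $H_I(z_E)=0$ and
$\Phi=\frac12\Phi_J(2\s)+\EE_I$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\delta(z):=\frac12z^2V_J+H_I(z)-H(z)$. Since
$H(z)=\max(H_J(z),D_z(a)+H_I(z))$, we have $0\le\delta(z)\le\min(T_J,z^2t/2)$.
By \eqref{ident},
\[
\Phi-\Phi_I=T_J-(1-1/q)\,\delta(z_E)+\s\int_0^{z_G}\delta(z)z^{-2}\dd z,
\]
and the first bound follows. If $H(z_E)=0$, then $\delta(z)/z^2$ is
non-decreasing on $(0,z_E]$. The last term is then at most
$\s z_GT_J/z_E^2\le T_J$.

(ii) The point $(T(a),V(a))$ lies on a supporting line of $\hat V$ of slope
$2/z_E^2$. So $\hat V'\ge2/z_E^2$ before $T(a)$ and $\hat V'\le2/z_E^2$ after
it, and the hull of $J$ is the restriction of $\hat V$. Now use
Lemma~\ref{hull} and the identity $p(\b)=\frac12p(2\s)$, valid outside $B_1$.
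\end{proof}

The process $W(\ell):=\XX_{[0,\ell]}/\E\XX_{[0,\ell]}$ is a martingale. For
$\ell\le\ell'\le\ell+1$,
\begin{equation}\label{incr}
W(\ell')-W(\ell)=\sum_u\hat w_u(\hat Y_u-1),\qquad
\hat w_u:=w_u(\ell)/\E\XX_{[0,\ell]},
\end{equation}
where, given $\FF_\ell$, the $\hat Y_u$ are independent copies of
$\hat Y=\XX_{[\ell,\ell']}/\E\XX_{[\ell,\ell']}$.

\begin{lemma}\label{mom}
The variables $|\hat Y|^2$ are uniformly integrable over all curves and all
$\ell\le\ell'\le\ell+1$. Moreover,
\begin{equation}\label{L2}
\E\big[|W(\ell')-W(\ell)|^2\,\big|\,\FF_\ell\big]
\le Ce^{-2\EE_{[0,\ell]}}R_2(\ell)^2,
\end{equation}
and for $r\in[1,2]$,
\begin{equation}\label{Lr}
\|W(\ell')-W(\ell)\|_{L^r}\le
C\exp\Big(\frac{(r-1)\s^2+\t^2}2\,V(\ell)-\Big(1-\frac1r\Big)T(\ell)\Big).
\end{equation}
For $r=q$, the exponent in \eqref{Lr} equals $(1-1/q)D_{z_E}(\ell)$.
\end{lemma}

\begin{proof}
Given the tree, Minkowski's inequality bounds the $L^4$ norm of $\hat Y$ by $C$
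times the number of its terms. This number is stochastically dominated by
$n(1)\in L^2$, which gives uniform integrability. Then \eqref{L2} follows from
\eqref{incr}. For \eqref{Lr}, use the conditional Jensen inequality,
$R_2\le R_r$, and $\E R_r^r=\exp(T+r^2\s^2V/2)$. The last claim is
\eqref{ident}.
\end{proof}

\section{Upper envelope}\label{S3}

The first lemma turns an envelope for the norms $R_r$ into a bound on $|\XX|$.

\begin{lemma}\label{env}
Let $0=\ell_0<\dots<\ell_N=L$ have mesh at most one, and fix $j_0\le N$ and
$B\in\mathbb R$. Let $\Omega_B$ be the event that
\[
R_1(\ell_{j_0})\,e^{\EE_{[\ell_{j_0},L]}}\le e^B\qquad\text{and}\qquad
R_2(\ell_j)\,e^{\EE_{[\ell_j,L]}}\le e^B\quad\text{for all }j\ge j_0 .
\]
Then $\P(\Omega_B,\ |\XX|>2e^{B+h})\le CNe^{-2h}$ for $h\ge0$.
\end{lemma}

\begin{proof}
We have $|\XX|=e^{\EE}|W(L)|$, and $e^{\EE}|W(\ell_{j_0})|\le e^B$ on
$\Omega_B$. For $j\ge j_0$, multiply $e^{\EE}(W(\ell_{j+1})-W(\ell_j))$ by the
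indicator that the condition on $R_2(\ell_j)$ holds. This changes nothing on
$\Omega_B$. The resulting variables are orthogonal, with second moments at most
$Ce^{2B}$ by \eqref{L2}. Apply Chebyshev's inequality.
\end{proof}

\begin{proposition}\label{upper}
For every curve and $h\ge0$,
$\P(\log|\XX|>\Phi+h)\le Ce^{-ch^2/(t+h)}$.
\end{proposition}

\begin{proof}
We may assume $L>0$ and $h\ge C_0\sqrt t$ for a large constant $C_0$. Let
$N=\lceil L\rceil$, $\ell_j=jL/N$ and $\e=\min\big(1,h/(2(1+\s^2)t)\big)$. For
$r\in(0,q]$, let $j(r)$ be the smallest maximizer of
$j\mapsto D_{r\s}(\ell_j)$. It is non-decreasing in $r$, because
$D_{z'}-D_z$ is non-decreasing in $\ell$ for $z\le z'$. Put
\[
q_j:=\inf\big(\{r\in[\e,q]:j(r)\ge j\}\cup\{q\}\big),\qquad j_0:=j(1).
\]
Then $\e=q_0\le q_1\le\dots\le q_N\le2$ and $q_{j_0}\le1$. With
$I_i=[\ell_{i-1},\ell_i]$, let
\[
\Gamma_j:=\sum_{i=1}^j\Big(\frac{T_{I_i}}{q_i}+\frac{q_i\s^2V_{I_i}}2\Big).
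\]
By the branching property,
\[
\E\big[R_{q_j}(\ell_j)^{q_j}\,\big|\,\FF_{\ell_{j-1}}\big]
=e^{q_j(\Gamma_j-\Gamma_{j-1})}R_{q_j}(\ell_{j-1})^{q_j}
\le e^{q_j(\Gamma_j-\Gamma_{j-1})}R_{q_{j-1}}(\ell_{j-1})^{q_j}.
\]
By Jensen's inequality, $(e^{-\Gamma_j}R_{q_j}(\ell_j))^\e$ is therefore a
supermartingale started from $1$. Hence
\begin{equation}\label{ville}
\P\big(\exists j:\ R_{q_j}(\ell_j)>e^{\Gamma_j+h/4}\big)\le e^{-\e h/4}.
\end{equation}

We claim that
\begin{equation}\label{det}
\Gamma_j+\EE_{[\ell_j,L]}\le\Phi+\s^2+\e\s^2t/2\qquad\text{for }j\ge j_0 .
\end{equation}
Write $q_i=q-\int_\e^q\1_{i\le j(r)}\dd r$ and
$1/q_i=1/q+\int_\e^q\1_{i\le j(r)}r^{-2}\dd r$. With \eqref{ident}, this gives
\[
\Gamma_j+\EE_{[\ell_j,L]}=\EE+\Big(1-\frac1q\Big)D_{z_E}(\ell_j)
-\int_\e^q\frac{D_{r\s}(\ell_{j\wedge j(r)})}{r^2}\dd r .
\]
Let $g:=H(z_E)-D_{z_E}(\ell_j)\ge0$. Moving a maximizer of $D_{r\s}$ to the
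nearest grid point on its left shows that
$D_{r\s}(\ell_{j(r)})\ge H(r\s)-r^2\s^2/2$. If $j(r)>j$, then $r>1$, and
\eqref{mono} gives
$D_{r\s}(\ell_{j(r)})-D_{r\s}(\ell_j)\le(r\s/z_E)^2g$. Finally,
$\s\int_0^{z_G}H(z)z^{-2}\dd z=\int_0^qH(r\s)r^{-2}\dd r$, and the part of the
last integral over $(0,\e)$ is at most $\e\s^2t/2$. Altogether,
\[
\Gamma_j+\EE_{[\ell_j,L]}\le\Phi+\s^2+\frac{\e\s^2t}2
+\Big(\frac{(q-1)\s^2}{z_E^2}-\Big(1-\frac1q\Big)\Big)g .
\]
The coefficient of $g$ is $-\t^2/z_E^2\le0$ by \eqref{ident}. This proves
\eqref{det}.

Take $B=\Phi+\s^2+h/2$. By \eqref{ville} and \eqref{det},
$\P(\Omega_B^c)\le e^{-\e h/4}$. Lemma~\ref{env} gives
$\P(|\XX|>2e^{B+h/4})\le e^{-\e h/4}+Cte^{-h/2}$. This implies the claim, since
$h\ge C_0\sqrt t$.
\end{proof}

\section{Lower bound}\label{S4}

\subsection{Real temperatures}
We compare with a piecewise linear curve, as in \cite{BK}, and keep track of the
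error. Two known results are used.

The first is Kahane's inequality \cite{Ka}. If centered Gaussian vectors satisfy
$\E\xi_k\xi_l\le\E\tilde\xi_k\tilde\xi_l$ for all $k,l$, then
\[
\E\log\sum_ke^{\xi_k-\E\xi_k^2/2}\ \ge\
\E\log\sum_ke^{\tilde\xi_k-\E\tilde\xi_k^2/2}.
\]
The second is Bramson's theorem \cite{Br}. The maximum $x^*(\l)$ of standard BBM
at time $\l$, minus $\sqrt2\l-\frac3{2\sqrt2}\log\l$, converges in law. We need
the consequence
\begin{equation}\label{bram}
\E x^*(\l)\ge\sqrt2\,\l-C\log(2+\l),\qquad\l\ge0 .
\end{equation}
To see this, choose $C_0$ such that $\sqrt2\l-C_0\log(2+\l)$ is below a median
of $x^*(\l)$ for all $\l$. For $r\le\l$, restart the process at time $r$ and use
\eqref{elem} and $2^{-n}\le1/n$. This gives
\[
\P\big(x^*(\l)<\sqrt2\l-C_0\log(2+\l)-4r\big)\le3e^{-\theta r}.
\]
For $r>\l$, the same bound follows by looking at a single particle. Integrating
over $r$ gives \eqref{bram}.

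\begin{proposition}\label{real}
For every $\g\ge0$ there is $C$ such that, for every curve,
\[
\P\big(\log Z(\g)\ge\Phi(\g)-C\sqrt t\,\big)\ge\tfrac12 .
\]
If $H(\g)=0$, then $\sqrt t$ can be replaced by $\log(2t)$.
\end{proposition}

\begin{proof}
The case $\g=0$ is the case $\g=1$, $V\equiv0$, so let $\g>0$. By
Proposition~\ref{upper}, $\E(\log Z(\g)-\Phi(\g))_+\le C\sqrt t$. If $H(\g)=0$,
this expectation is at most $1$, since then $\E Z(\g)=e^{\Phi(\g)}$. By Markov's
inequality, it suffices to bound $\E\log Z(\g)$ from below.

Let $m=\lceil t^{1/4}\rceil$ and $z_k=\g k^2/m^2$, and put
\[
\tilde V(s):=\min_{1\le k\le m}\frac2{z_k^2}\big(H(z_k)+s\big),\qquad
\tilde H(z):=\max_s\Big(\frac{z^2}2\tilde V(s)-s\Big),
\]
where $s\in[0,T(L)]$. Then $\tilde V\circ T\ge V$ and $\tilde H(z_k)=H(z_k)$.
Let $\l_k$ be the length of the time interval on which the $k$-th line attains
the minimum. Let $\tilde Z$ be the partition function at $\g$ for the covariance
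$\tilde V(d(\cdot,\cdot))$. Its particles share a centered Gaussian shift of
variance $\tilde V(0)$. On the $k$-th interval they perform BBM with variance
$2/z_k^2$. Follow the highest descendant through each interval in turn. By
\eqref{bram},
\[
\E\log\tilde Z\ge\sum_k\frac{2\g\l_k}{z_k}-C\sum_k\frac{\log(2+\l_k)}{z_k}.
\]
All slopes of $\tilde V$ are at least $2/\g^2$. By the computation in
Lemma~\ref{hull}, the first sum therefore equals
$T(L)+\frac12\g^2\tilde V(T(L))-\g\int_0^\g\tilde H(z)z^{-2}\dd z$. Kahane's
inequality, applied conditionally on the tree, now gives
\begin{equation}\label{cmp}
\E\log Z(\g)\ge\Phi(\g)-\g\int_0^\g\frac{\tilde H(z)-H(z)}{z^2}\dd z
-C\sum_k\frac{\log(2+\l_k)}{z_k}.
\end{equation}

We bound the sum first. If the $k$-th line is minimal at time $s$, comparison
with the $m$-th line gives $2s/z_k^2\le t+2s/\g^2$. So
$\l_k\le tz_k^2\le\g^2k^4$ if $z_k\le\g/2$. Otherwise $\l_k\le t\le4k^4$. The
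sum is thus at most $Cm^2\sum_kk^{-2}\log(2+k)\le C\sqrt t$.

For the integral, note that $H$ and $\tilde H$ are convex functions of $z^2/2$.
Let $v_k\in[0,t]$ be the value of $V$ at a maximizer of $D_{z_k}$. It is a
subgradient of $H$ at $z_k^2/2$, so it is non-decreasing in $k$. On
$[z_k,z_{k+1}]$, $\tilde H$ lies below the common chord and $H$ lies above its
tangent at the left end. Hence
$\tilde H-H\le\frac12(z_{k+1}^2-z_k^2)(v_{k+1}-v_k)$ there, and
\[
\int_{z_k}^{z_{k+1}}\frac{\tilde H-H}{z^2}\dd z
\le\frac{(z_{k+1}-z_k)^2}{z_k}(v_{k+1}-v_k)\le\frac{9\g}{m^2}(v_{k+1}-v_k).
\]
On $(0,z_1]$ we have $\tilde H(z)/z^2\le H(z_1)/z_1^2\le t/2$. The integral in
\eqref{cmp} is therefore at most $10\g t/m^2\le10\g\sqrt t$.

If $H(\g)=0$, take $m=1$ instead. The integral in \eqref{cmp} then vanishes, and
the sum is at most $C\log(2t)$.
\end{proof}

\subsection{Anti-concentration}
Let $\zeta$ be the factor by which the weight of a particle changes along a
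piece of its path of variance $v\in(0,1]$. Then
\begin{equation}\label{ball}
\sup_{b\in\C}\P(|\zeta-b|\le\e)\le C\e/\sqrt v .
\end{equation}
Indeed, if $\s>0$, then $|\zeta|$ is log-normal with density at most
$C/\sqrt v$. If $\s=0$, then $\zeta$ has such a density on the unit circle.

\begin{lemma}\label{crude}
For every curve and $h\ge1$, $\P(\log|\XX|<-C(L+h))\le Ce^{-h}$.
\end{lemma}

\begin{proof}
Let $\Lambda=L+h$ and $\eta=c_0/\Lambda$, with $c_0\le1$ small. Let $a$ be
minimal with $V_{[a,L]}\le\eta$. Consider a point of the tree at a parameter in
$[a,L]$, chosen as a function of the tree alone. By a union bound, outside an
event of probability $4e^{L-\Lambda}$, all increments of $\s x+i\t y$ from this
point to its final descendants have modulus at most $1/2$. The partition
function of its subtree then has real part at least $1/2$. This settles the case
$a=0$.

If $a>0$, then $V_{[a,L]}=\eta$. Follow the line of first-born children. The
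number of branchings on it is Poisson with mean at most $L$, so it is at most
$3\Lambda$ outside an event of probability $e^{-h}$. In that case the line has a
piece within $[a,L]$, without branchings, of variance at least
$\eta/(4\Lambda)$. Write $\XX=b+w\zeta Y$, where $w$ is the weight at the start
of this piece, $\zeta$ is the factor along it, and $Y$ is the partition function
of the subtree at its end. Given the tree, $\zeta$ is independent of $(b,w,Y)$.
By \eqref{ball}, $|\XX|\le e^{-2\Lambda}|wY|$ has conditional probability at
most $C\Lambda e^{-2\Lambda}$. Finally, $|w|\ge e^{-2\s\Lambda}$ and $|Y|\ge1/2$
outside an event of probability $Ce^{-h}$.
\end{proof}

The next lemma says that $\XX$ fluctuates on the scale of its own size. If the
motion does not produce these fluctuations, the branching does.

\begin{lemma}\label{spread}
Let $L\ge1$ and let $\XX'$ be an independent copy of $\XX$. For all $\l>0$,
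\[
\P(|\XX-\XX'|\ge c\l)\ge c\,\P(|\XX_{[1,L]}|\ge\l).
\]
\end{lemma}

\begin{proof}
Let $v_0\le1/2$ be a small constant. Suppose first that $V(1)\ge v_0$. With
probability at least $e^{-1}$ there is no branching in $[0,1]$, and then
$\XX=\zeta Y$ with $Y$ distributed as $\XX_{[1,L]}$. Condition on $Y$ and
$\XX'$, and apply \eqref{ball}.

Now let $V(1)<v_0$, so that $T(1)\ge1/2$. Fix $k\ge2$ with $p_k>0$. Let $E_1$ be
the event that there is no branching in $[0,1]$. Let $E_k$ be the event that
there is exactly one, into $k$ children. In both events, require in addition
that all weights at $\ell=1$ are within $1/12$ of $1$. If $v_0$ is small, both
events have probability at least $c$.

Take independent copies $Y_1,\dots,Y_k$ of $\XX_{[1,L]}$. Using independent
weights within $1/12$ of $1$, we can form variables $U_i=\zeta_i'Y_i$, each with
the law of $\XX$ given $E_1$, and $S=\sum_i\zeta_iY_i$, with the law of $\XX$
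given $E_k$. Take $\XX'$ independent of all these. Suppose that $S$ and all
$U_i$ are within $\e\l$ of $\XX'$. Since $|\zeta_i/\zeta_i'-1|\le1/4$,
\[
(k-1)|\XX'|\le|S-k\XX'|+|S-\XX'|\le\tfrac k4|\XX'|+(2k+1)\e\l .
\]
So $|\XX'|\le(4k+2)\e\l$ and $|Y_1|\le2(4k+3)\e\l$, which is less than $\l$ for
a small constant $\e$. Therefore
\[
\P(|Y_1|\ge\l)\le k\,\P(|U_1-\XX'|\ge\e\l)+\P(|S-\XX'|\ge\e\l)
\le C\,\P(|\XX-\XX'|\ge\e\l).\qedhere
\]
\end{proof}

Given $\FF_a$, we have $\XX=\sum_uw_u(a)Y_u$ with independent copies $Y_u$ of
$\XX_{[a,L]}$. Take a second independent family $Y_u'$, and choose between $Y_u$
and $Y_u'$ by independent fair signs $\varepsilon_u$. This does not change the
conditional law of $\XX$. We may thus write
\begin{equation}\label{rad}
\XX=b+\sum_u\varepsilon_ub_u,\qquad b_u:=\tfrac12w_u(a)(Y_u-Y_u'),
\end{equation}
with signs independent of $b$ and $(b_u)$.

\begin{lemma}[Reduction to a real temperature]\label{transfer}
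Let $a$ be the smallest maximizer of $D_{z_E}$, and let $I=[a,L]$. If
$\P(|\XX_I|\ge e^{\EE_I-\Lambda})\ge\alpha$, then
\[
\P\big(|\XX|\ge\sqrt\alpha\,e^{\Phi-\Lambda-C\sqrt t}\,\big)\ge c\alpha .
\]
If $H(z_G)=0$, then $\sqrt t$ can be replaced by $\log(2t)$.
\end{lemma}

\begin{proof}
If $a<1$, then $\Phi\le\EE_I+C$ by Lemma~\ref{cut}(ii). With probability at
least $e^{-1}/2$, the initial particle reaches $a$ without branching and has
$x(a)\ge0$. The claim follows.

Let $a\ge1$ and $J=[0,a-1]$, and use \eqref{rad} at $a-1$. Put
$\l=e^{\EE_I-\Lambda}$, and call $u$ good if $|Y_u-Y_u'|\ge c\l$. By
Lemma~\ref{spread}, each $u$ is good with probability $\alpha'\ge c\alpha$. The
sum of $|w_u|^2$ over the good $u$ is at most $Z_J(2\s)$ and has conditional
mean $\alpha'Z_J(2\s)$. It is therefore at least half its conditional mean with
conditional probability at least $\alpha'/2$. On that event,
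\[
\sum_u|b_u|^2\ge c\alpha\l^2Z_J(2\s).
\]
Now average over the signs. The sum $S=\sum_u\varepsilon_ub_u$ is symmetric and
satisfies $\E|S|^4\le3(\sum_u|b_u|^2)^2$. By the Paley--Zygmund inequality,
$|b+S|^2\ge\frac14\sum_u|b_u|^2$ with probability at least $3/32$.

It remains to bound $Z_J(2\s)$ by Proposition~\ref{real}. Since
$H_J\le H_{[0,a]}$, we have $\Phi_J(2\s)\ge\Phi_{[0,a]}(2\s)-C$, and
Lemma~\ref{cut}(ii) completes the proof of the first claim.

Suppose that $H(z_G)=0$. If $q<2$, then $z_E=z_G$ and $a=0$. If $q=2$, then
$H_J(2\s)=0$, and the second part of Proposition~\ref{real} applies.
\end{proof}

\begin{lemma}[Amplification]\label{boost}
Let $1\le r\le T(L)-1$, and choose $a$ with $T(a)=r$. If
$\P(|\XX_{[a+1,L]}|\ge\l)\ge\alpha$, then
\[
\P\Big(|\XX|<c\l e^{-2\s\sqrt{rV(a)}}\Big)\le C\alpha^{-1/2}e^{-\theta r/2}.
\]
\end{lemma}

\begin{proof}
Use \eqref{rad} at $a$. By Lemma~\ref{spread}, the number $N$ of particles with
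$|Y_u-Y_u'|\ge c\l$ is, given $\FF_a$, binomial with parameters $n(r)$ and
$\alpha'\ge c\alpha$. By \eqref{elem},
\[
\E\frac1{N+1}\le\E\frac1{\alpha'n(r)}\le\frac{C}{\alpha}e^{-\theta r}.
\]
Also by \eqref{elem}, outside an event of probability $2e^{-r}$, all these
particles have $|b_u|\ge2\kappa$, where $\kappa:=c\l e^{-2\s\sqrt{rV(a)}}/4$.
Then at least $N/2$ of the $b_u$ have real part of modulus at least $\kappa$, or
the same holds for the imaginary parts.

We apply Erd\H{o}s's Littlewood--Offord inequality \cite{Er}: a sum of $k$ real
numbers of modulus at least $\kappa$, with independent fair signs, lies in a
given open interval of length $2\kappa$ with probability at most
$2^{-k}\binom k{\lfloor k/2\rfloor}$. So the conditional probability of
$|\XX|<\kappa$ is at most $C(N+1)^{-1/2}$. Take expectations.
\end{proof}

\subsection{The lower bound with positive probability}

\begin{proposition}\label{lower}
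For every curve the following hold.
\begin{itemize}
\item[(i)] $\P(|\XX|\ge e^{\Phi-C\sqrt t})\ge(2t)^{-C}$. If $H(z_G)=0$, then
$\sqrt t$ can be replaced by $\log(2t)$.
\item[(ii)] $\P(|\XX|\ge e^{\Phi-C\sqrt t})\ge c$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\t=0$ this is Proposition~\ref{real}. Let $\t>0$, so that $q>1$.

(i) Consider a curve with $H(z_E)=0$. Summing \eqref{Lr} gives
$\|W(L)\|_{L^q}\le Ct$. Since $\E W(L)=1$, H\"older's inequality gives
\[
\tfrac12\le\|W(L)\|_{L^q}\,\P\big(|W(L)|\ge\tfrac12\big)^{1-1/q}.
\]
Hence $\P(|\XX|\ge e^{\EE}/2)\ge(2t)^{-C}$. For a general curve, apply this to
the interval $I$ in Lemma~\ref{transfer}.

(ii) By Lemma~\ref{transfer}, it suffices to show that
$\P(|\XX|\ge e^{\EE-C\sqrt t})\ge1/2$ for curves with $H(z_E)=0$. These curves
satisfy $\Phi=\EE$ and $V\le2T/z_E^2$. Let $r=C_1\log(2t)$ with $C_1$ large. If
$T(L)<r+1$, then $L$ and $|\EE|$ are at most $C\log(2t)$, and Lemma~\ref{crude}
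gives the claim. Otherwise choose $a$ with $T(a)=r$. Then $V(a)\le Cr$, and
$\Phi_{[a+1,L]}\ge\EE-2(r+1)$ by Lemma~\ref{cut}(i). Apply part (i) to
$[a+1,L]$, and then Lemma~\ref{boost}. The exceptional probability is at most
$C(2t)^{C-\theta C_1/2}$, which is at most $1/2$ for large $C_1$.
\end{proof}

\section{Phases E, FE and F: Fluctuations of the partition function}\label{S5}

In this section we assume \eqref{reg} and use the curve of $A$. Constants may
now depend on $A$. Note that $V\le a_0T$, so $T(\ell)\ge c\ell$.

\begin{lemma}\label{conv}
Let $\sqrt{a_0}\,\b\in B_1$. Then $\E|W(\ell')-W(\ell)|\le Ce^{-c\ell}$ for all
$\ell\le\ell'\le2t$. If $\ell_t\le2t$ and $\ell_t\to\infty$, then
$W(\ell_t)\Rightarrow\MM_{\s_b\s,\s_b\t}$.
\end{lemma}

\begin{proof}
There is $r\in(1,2]$ with $a_0((r-1)\s^2+\t^2)<2(1-1/r)$. Indeed, take $r=q$ if
$\t>0$, and $r$ close to $1$ if $\t=0$. The exponent in \eqref{Lr} is then at
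most $-c\ell$, and summation gives the first claim. (The bound \eqref{Lr} also
holds for $\b=0$.) The same estimate holds for BBM with variance
$\s_b^2\le a_0$.

As $t\to\infty$, $tA(s/t)\to\s_b^2s$ locally uniformly. So for fixed $\ell$,
$W(\ell)$ converges in law to the martingale of this BBM at time
$\ell/(1+\s_b^2)$. Now let $\ell\to\infty$ and use the first claim.
\end{proof}

Taking $\ell_t=2t$ proves Theorem~\ref{thmE}.

\begin{proof}[Proof of Theorem~\ref{thmF}]
Here $2\s^2a_0<1<|\b|^2a_0$, so $\t>\s$ and $z_E^2=2|\b|^2$. Use the grid
$\ell_j=2tj/N$ with $N=\lceil2t\rceil$, and write $T_j=T(\ell_j)$ and
$V_j=V(\ell_j)$. Let $d_{j,u}=\hat w_u(\hat Y_{j,u}-1)$ be the terms of
\eqref{incr} on $[\ell_j,\ell_{j+1}]$, and put
\[
b_j:=e^{|\b|^2V_j-T_j},\qquad\nu_j:=\E|\hat Y_j-1|^2,\qquad
U_j:=\frac{Z_{[0,\ell_j]}(2\s)}{\E Z_{[0,\ell_j]}(2\s)} .
\]
Then $\sum_u|\hat w_u|^2=b_jU_j$, and $S^2:=\E|W(2t)-1|^2=\sum_{j<N}b_j\nu_j$.

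We have $c\le\nu_j\le C$. For the lower bound, suppose first that
$V_{j+1}-V_j\ge1/4$. Then condition on the absence of branching and use
\eqref{ball}. Otherwise $T_{j+1}-T_j\ge1/4$, and the conditional expectation of
$\hat Y_j$ given the tree already has variance at least $c$.

Since $|\b|^2A(s)>s$ for some $s$, it follows that
$S^2\ge c\max_{j<N}b_j\ge ce^{ct}$. Let $j_1$ be the first index with
$V_j\ge\sqrt t$. The indices $j<j_1$ contribute at most
$Cte^{|\b|^2\sqrt t}=o(S^2)$ to $S^2$, so we may discard them. All sums below
are over $j\ge j_1$. The weights $\pi_j:=b_j\nu_j/S^2$ add up to $1-o(1)$. We
check three conditions.

\emph{Variance.} By Lemma~\ref{conv} at the real parameter $2\s$,
\[
S^{-2}\sum_{j,u}\E\big[|d_{j,u}|^2\,\big|\,\FF_{\ell_j}\big]
=\sum_j\pi_jU_j=U_{j_1}+o(1)\quad\text{in }L^1,
\]
and $U_{j_1}\Rightarrow\MM_{2\s_b\s,0}$. This limit is almost surely positive.
Indeed, it has mean one, and the probability that it vanishes is a fixed point
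of the offspring generating function.

\emph{Isotropy.} Let $W^{(2)}$ be the martingale $W$ at the parameter $2\b$.
Then $|\sum_u\hat w_u^2|=b_je^{-2\t^2V_j}|W^{(2)}(\ell_j)|$. Apply \eqref{Lr} at
$2\b$, with $r\in(1,2]$ such that $2r\s^2a_0<1$. Since $\ell_i\ge V_i$, we get
\[
e^{-2\t^2V_j}\,\E|W^{(2)}(\ell_j)|
\le C\sum_{0\le i\le j}e^{-c\ell_i-2\t^2(V_j-V_i)}\le Ce^{-cV_j}.
\]
Hence $S^{-2}\sum_{j,u}\E[d_{j,u}^2\,|\,\FF_{\ell_j}]\to0$ in $L^1$.

\emph{Lindeberg condition.} By the many-to-one formula and a Gaussian shift,
\[
S^{-2}\,\E\sum_{j,u}|d_{j,u}|^2\1_{|d_{j,u}|>\e S}
=\sum_j\frac{\pi_j}{\nu_j}\,
\E\big[|\hat Y_j-1|^2\1_{\chi_j|\hat Y_j-1|>\e S}\big].
\]
Here $\chi_j^2=b_j\exp(2\s^2V_j-T_j+2\s\sqrt{V_j}\,\xi)$, with an independent
standard Gaussian $\xi$. We have $b_j\le CS^2$, $2\s^2V_j-T_j\le-cT_j$ and
$T_j\ge V_j/a_0\ge\sqrt t/a_0$. So $\chi_j/S\to0$ in probability, uniformly in
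$j\ge j_1$. By the uniform integrability in Lemma~\ref{mom}, the sum tends to
zero.

Order the pairs $(j,u)$ lexicographically and reveal the corresponding subtrees
one at a time. The $d_{j,u}$ then form a martingale difference array, whose
length is a stopping time. By the martingale central limit theorem \cite{He},
the sum of such a real array is asymptotically centered Gaussian if its
conditional variances add up to a constant in the limit and the conditional
Lindeberg condition holds, both in probability. Apply this to the real
projections of $d_{j,u}/(S\sqrt{U_{j_1}})$. We may do so conditionally on any
events in $\FF_{\ell_{j_1}}$ whose probabilities stay bounded away from zero.
Therefore
\[
\Big(U_{j_1},\ \frac{W(2t)}{S\sqrt{U_{j_1}}}\Big)
\Longrightarrow(\MM_{2\s_b\s,0},\ \mathcal N).
\]
Finally, $\XX/(\E|\XX|^2)^{1/2}$ equals $W(2t)/\sqrt{1+S^2}$ times a
deterministic number of modulus one. This factor does not affect the isotropic
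limit.
\end{proof}

\section{The glassy phases}\label{S6}

In this section we prove Theorem~\ref{thmG}. Since $A$ is smooth, we index
particles and intervals by the time $s\in[0,t]$ instead of $\ell$. Constants may
depend on $A$, and ``w.h.p.'' means with probability tending to one. Note that
$\s>0$. Put $g:=ts_G$, $\vartheta_s:=\vartheta(s/t)$, $z(s):=\sqrt2/\vartheta_s$
and
\[
\varphi(s):=\frac{\alpha_1}{\sqrt2}\,t^{1/3}
\int_0^{s/t}\vartheta^{1/3}|\vartheta'|^{2/3},\qquad
m(s):=\sqrt2\int_0^s\vartheta_r\dd r-\varphi(s).
\]
By Lemma~\ref{hull}, our goal is to show that, w.h.p.,
$\log|\XX|=\Psi+O(\log t)$, where
\[
\Psi:=\s m(g)+\Phi_{[g,t]}=t\,p_A(\b)-\s\varphi(g).
\]
We use two results of Maillard and Zeitouni: \cite[Lemma~2.1]{MZ} on $[0,t]$,
and \cite[Theorem~1.1]{MZ} on $[0,g]$. They imply that, w.h.p.,
\begin{equation}\label{MZ}
\max_ux_u(s)<m(s)+\log t\ \text{ for all }s\le t,\qquad
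\max_ux_u(g)\ge m(g)-C\log t .
\end{equation}
To pass to their normalization, ignore branchings with one child, double the
time, and divide $\vartheta$ by $\sqrt2$. The next lemma is a rough version of
their first moment estimate.

\begin{lemma}\label{airy}
Given at most $Ct$ deterministic times $s\in[0,t]$, w.h.p.\
$R_{z(s)/\s}(s)\le t^Ce^{\s m(s)}$ at all of them.
\end{lemma}

\begin{proof}
Let $\eta_u=m+\log t-x_u$. By \eqref{MZ} and Markov's inequality, it suffices to
show that
\begin{equation}\label{first}
\E\sum_ue^{-z(s)\eta_u(s)}\1\{\eta_u>0\text{ on }[0,s]\}\le Ct .
\end{equation}
Use the many-to-one formula, integrate $\int z\dd\eta$ by parts, and apply
Girsanov's theorem with the density $\exp(\int_0^sz\dd x-s)$. The left side of
\eqref{first} becomes
\[
t^{-z(0)}\,\E\Big[\exp\Big(\int_0^s(z\varphi'-z'\eta)\dd r\Big);\
\eta>0\text{ on }[0,s]\Big],
\]
where now $\eta(0)=\log t$ and
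$\mathrm d\eta=-\varphi'\dd r+\vartheta_r\dd B_r$ for a standard Brownian motion
$B$. This is bounded for $s\le1$. In general, the expectation equals
$\int_0^\infty\psi(s,y)\dd y$, where
\[
\partial_s\psi=\tfrac12\vartheta_s^2\,\partial_y^2\psi+\varphi'\,\partial_y\psi
+(z\varphi'-z'y)\psi,\qquad\psi(s,0)=0 .
\]
The lowest Dirichlet eigenvalue of $-\frac12\vartheta_s^2\partial_y^2+z'y$ on
$(0,\infty)$ is $\alpha_1(\vartheta_s^2/2)^{1/3}(z')^{2/3}$, which equals
$z\varphi'$. The first-order term is antisymmetric. So
$\|\psi(s,\cdot)\|_{L^2}$ is non-increasing, and it is at most $C$ at $s=1$. By
the Cauchy--Schwarz inequality, the mass of $\psi$ on $(0,t^2)$ is at most $Ct$.
The remaining mass is at most $e^{Ct^{1/3}}\P(\eta(s)>t^2)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmG}]
\emph{Upper bound.} Let $g_0:=t\Leb\{s:\s^2A'(s)>2\}\le g$. Take a grid of
$O(t)$ points that contains $g_0$ and $g$ and has mesh at most one in the clock
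$\ell$. We verify that the event $\Omega_B$ of Lemma~\ref{env}, started at
$g_0$, holds w.h.p.\ for $B=\Psi+C\log t$. That lemma, with $h=\log t$, then
gives the upper bound.

On $[0,g]$ we have $z(s)\le q\s\le2\s$. Also $z(g_0)\le\s$, unless $g_0=0$, in
which case $R_1(g_0)=1$. By Lemma~\ref{airy}, w.h.p.\
$R_1(g_0)\le t^Ce^{\s m(g_0)}$, and $R_2(s)\le R_q(s)\le t^Ce^{\s m(s)}$ at all
grid points $s\le g$. If $g_0<g$, then $\t>0$, and
$\s\le z(s)\le z(g)\le\s+\t$ on $[g_0,g]$. On this interval,
\[
\frac{\mathrm d}{\mathrm ds}\big(\s m(s)+\EE_{[s,t]}\big)
=\frac{\vartheta_s^2}2\big(\t^2-(z(s)-\s)^2\big)-\s\varphi'(s)
\ge c\,\frac{g-s}t-Ct^{-2/3}.
\]
Since $H_{[g,t]}(z_G)=0$, we have $\EE_{[g,t]}\le\Phi_{[g,t]}$. Hence
$\s m(s)+\EE_{[s,t]}\le\Psi+C$ on $[g_0,g]$.

For grid points $s>g$, apply Markov's inequality to $R_q(s)^q$ given the process
up to time $g$, and use \eqref{ident}. W.h.p., at all these points,
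\[
R_2(s)\,e^{\EE_{[s,t]}}
\le t^2R_q(g)\exp\Big(\EE_{[g,t]}+\Big(1-\frac1q\Big)H_{[g,t]}(z_E)\Big)
=t^2R_q(g)\,e^{\Phi_{[g,t]}}\le t^Ce^{\Psi}.
\]
So $\Omega_B$ holds w.h.p.

\emph{Lower bound.} We first claim that, w.h.p.,
\begin{equation}\label{rest}
|\XX_{[g,t]}|\ge t^{-C}e^{\Phi_{[g,t]}}.
\end{equation}
This is trivial if $s_G=1$. Otherwise, by concavity, every $I=[s,t]$ with
$s\ge g$ has $H_I(z_G)=0$. So $\P(|\XX_I|\ge t^{-C}e^{\Phi_I})\ge t^{-C}$ by
Proposition~\ref{lower}(i). Apply Lemma~\ref{boost} to $[g,t]$ with
$r=C_1\log t$ and $C_1$ large. The initial piece that is removed has variance
$O(r)$, and by Lemma~\ref{hull} it changes $\Phi$ by $O(r)$. This proves
\eqref{rest}.

By a union bound, w.h.p.\ no particle moves by more than a constant between the
times $g-1/t$ and $g$. By \eqref{MZ}, the highest particle $u$ at time $g-1/t$
is therefore w.h.p.\ above $m(g)-C\log t$. With probability $e^{-1/t}$ it does
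not branch before $g$. Then $\XX=b+w_u\zeta Y$, where $Y$ is a copy of
$\XX_{[g,t]}$, and $\zeta$ is independent of $(b,w_u,Y)$ and belongs to a piece
of variance at least $c/t$. By \eqref{ball}, $|\XX|\ge|w_uY|/t$ outside an event
of probability $Ct^{-1/2}$. With \eqref{rest}, this gives
$|\XX|\ge t^{-C}e^{\Psi}$ w.h.p.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{zeros}}\label{S7}

\begin{proof}[Proof of Theorem~\ref{main}]
We prove \eqref{tail}, with $\Phi$ in place of $t\,p_A(\b)$, for every curve
with $T(L)=t$. This suffices by Lemma~\ref{hull}. The upper tail is
Proposition~\ref{upper}.

For the lower tail, let $1\le r\le t-1$ and choose $a$ with $T(a)=r$. By
Lemma~\ref{cut}(i), $\Phi_{[a+1,L]}\ge\Phi-C\sqrt{rt}$. Apply
Proposition~\ref{lower}(ii) to $[a+1,L]$, and then Lemma~\ref{boost}. This gives
\begin{equation}\label{last}
\P\big(\log|\XX|<\Phi-C_1\sqrt{rt}\,\big)\le Ce^{-\theta r/2}.
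\end{equation}
Since $|\Phi|\le Ct$, Lemma~\ref{crude} provides $C_2$ such that
$\P(\log|\XX|<\Phi-h)\le Ce^{-ch}$ for $h\ge C_2t$. For $h<C_2t$, put
$r=h^2/(C_3^2t)$ with $C_3=\max(C_1,2C_2)$. Then $r\le t/4$. If $r\ge1$, use
\eqref{last}. If $r<1$, the bound is trivial after enlarging $C$.

This proves \eqref{tail}. Convergence in $L^r$ follows by integration, and
almost sure convergence by the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zeros}]
We pass from the log-partition function to the zeros through the
Poincar\'e--Lelong formula, as in \cite{KK1,KK2}. The function
$f_t(\b):=\frac1t\log|\XX_{\b,1}(t)|$ is subharmonic, and
$\Delta f_t=\frac{2\pi}t\mathcal Z_t$.

Take any sequence $t_k\ge k$ and any coupling. By \eqref{tail}, the
Borel--Cantelli lemma and Fubini's theorem, almost surely $f_{t_k}\to p_A$
Lebesgue almost everywhere. For $|\s|\le R$ we have
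$|\XX_{\b,1}(t)|\le Z(R)+Z(-R)$. This exceeds $e^{t(2+R^2/2)}$ with probability
at most $2e^{-t}$. So, almost surely, the $f_{t_k}$ are locally uniformly
bounded above.

A sequence of subharmonic functions on $\C$ that is locally uniformly bounded
above either tends to $-\infty$ locally uniformly or has a subsequence
converging in $L^1_{\rm loc}$ \cite[Theorem~4.1.9]{Ho}. Apply this to every
subsequence of $(f_{t_k})$. The almost everywhere convergence excludes the first
case and identifies the limit, so $f_{t_k}\to p_A$ in $L^1_{\rm loc}$. Hence the
positive measures $\Delta f_{t_k}$ converge to $\Delta p_A$ as distributions,
and therefore vaguely. Every sequence of times tending to infinity has a
subsequence with $t_k\ge k$, so the convergence also holds in probability as
$t\to\infty$.
\end{proof}

\begin{remark}
Let $A$ be as in Theorem~\ref{thmG}, and put
$\mu(z):=A(\Leb\{s:z^2A'(s)>2\})$. Then $H'(z)=tz\mu(z)$. Differentiating
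\eqref{Phi} shows that $p_A$ is $C^1$ and that $\Delta p_A$ has the density
\[
2|\t|\,\mu'(z_E)\quad\text{for }|\t|<|\s|,\qquad
2\big(\mu(z_E)-\mu(z_G)\big)+z_E\,\mu'(z_E)\quad\text{for }|\t|>|\s| .
\]
So the limiting density of zeros vanishes in the phases E and G, and it is
positive almost everywhere in the other five.
\end{remark}

\end{document}
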